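# A short proof of Erdélyi's bounds for the order of vanishing of polynomials at 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa_p(n,L)$ denote the highest order of vanishing at $1$ of a nonzero polynomial $\sum_{j=0}^n a_jx^j$ with $|a_0|\ge L\|(a_1,\dots,a_n)\|_p$. Let $\mu_q(n,L)$ denote the lowest degree of a polynomial $Q$ with $\|(Q(1),\dots,Q(n))\|_q<L|Q(0)|$. Erdélyi determined the size of both numbers for all values of the parameters. We give a short proof of his result, with constants at least as good, and observe that the two numbers are equal when $1/p+1/q=1$. The only theorems quoted are Markov's inequality and the finite-dimensional Hahn–Banach theorem.

## 1. Notation

Borwein, Erdélyi, and Kós [B-99, B-13] studied how many zeros a polynomial can have at $1$ when its constant term is not too small compared with its other coefficients. We use the following notation for this problem.

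Throughout, $n\in\mathbb N$, $L>0$, and $p,q\in[1,\infty]$ satisfy $1/p+1/q=1$. Polynomials may have complex coefficients. We write $\|a\|_p$ for the $\ell_p$ norm of $(a_1,\dots,a_n)$ and $\|Q\|_q$ for the $\ell_q$ norm of $(Q(1),\dots,Q(n))$. The number $\kappa_p(n,L)$ is the largest $k$ such that $(x-1)^k$ divides some polynomial
$$P(x)=\sum_{j=0}^n a_jx^j\not\equiv0\qquad\text{with}\qquad |a_0|\ge L\|a\|_p. \tag{1.1}$$
This condition forces $a_0\neq0$, so we may normalize $a_0=1$. The number $\mu_q(n,L)$ is the smallest degree of a polynomial $Q$ with
$$\|Q\|_q<L|Q(0)|. \tag{1.2}$$
The choice $Q(x)=\prod_{j=1}^n(x-j)$ shows that $\mu_q(n,L)\le n$.

The sizes of $\kappa_\infty$ and $\kappa_2$ were found in [B-99] and [B-13]. The size of $\mu_\infty$ is due to Coppersmith and Rivlin [C-92], and a short proof of their inequality appears in [E-15]. Krasikov [K-04] obtained upper bounds for $\kappa_2$ and $\kappa_\infty$ from discrete orthogonal polynomials.

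Erdélyi [E-16] settled the problem for all $p$ and $q$. His lower bounds come from three constructions based on a contour integral, one of which needs the density of the squarefree integers. His upper bounds combine two constructions quoted from other papers with an analysis of five cases.

Here all the lower bounds come from one application of Markov's inequality. All the upper bounds come from one summation identity, apart from a two-line estimate for $q=\infty$ and $L>1/2$. The price is that the polynomials $P$ in the lower bounds are not explicit.

Most of the ingredients have appeared before.

- Applying Markov's inequality to polynomials bounded at the integers goes back to Ehlich and Zeller [E-64] and Rivlin and Cheney [R-66]; see also [N-94]. Lemma 3.2 is an $\ell_q$ form of that argument.
- The duality in Lemma 3.1 is standard. For $q=\infty$ it underlies the method of dual polynomials [S-08, Bu-13].
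- The Hölder half of Lemma 3.1, the idea of taking powers in Lemma 3.3, and the Chebyshev estimate in the proof of Theorem 2.2 are all in [E-16].
- Lemma 3.4 is contained in the proofs of Theorems 2 and 3 of [K-04], the closest earlier work on the upper bounds. We prove it directly by a Rodrigues-type formula, without the theory of orthogonal polynomials.

Lemma 3.4 concerns $q=1$. The translation argument in Lemma 3.5 carries it to every finite $q$.

## 2. New Results

We prove Theorems 2.1 and 2.2 of [E-16] in the following slightly stronger form.

**Theorem 2.1.** *Let $p\in(1,\infty]$, so that $q\in[1,\infty)$. If $L>1/2$, then*
$$\sqrt n\,(16L)^{-q/2}-1\le\kappa_p(n,L)=\mu_q(n,L)\le\sqrt{12n}\,L^{-q/2}\le\sqrt n\,(L/12)^{-q/2}. \tag{2.1}$$
*If $0<L\le1/2$, then*
$$\tfrac13\min\Big\{\sqrt{n\log(1/L)},\,n\Big\}\le\kappa_p(n,L)=\mu_q(n,L)\le5\min\Big\{\sqrt{n\log(1/L)},\,n\Big\}. \tag{2.2}$$

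**Theorem 2.2.** *Let $p=1$ and $q=\infty$. If $1/2<L\le1$, then*
$$\sqrt{n(1-L)/2}\le\kappa_1(n,L)=\mu_\infty(n,L)\le\sqrt{n(1-L)}+1. \tag{2.3}$$
*If $0<L\le1/2$, then (2.2) holds. If $L>1$, then $\kappa_1(n,L)=\mu_\infty(n,L)=0$.*

The constants $16$ and $1/12$ in (2.1) replace $53$ and $1/40$. (The arXiv version of [E-16] prints $1/53$ and $40$. These must be inverted, since otherwise the lower bound exceeds the upper bound for large $n$.) In (2.2), the constants $1/3$ and $5$ replace $2/7$ and $13$. In (2.3), the constant $1/\sqrt2$ replaces $1/5$.

## 3. Lemmas

We use Markov's inequality [B-95, Theorem 5.1.8] on the interval $[0,n]$: every polynomial $Q$ of degree at most $m$ satisfies
$$\max_{[0,n]}|Q'|\le\frac{2m^2}{n}\max_{[0,n]}|Q|.$$
We also use a familiar criterion. For $P(x)=\sum_j a_jx^j$ we have $P^{(i)}(1)=\sum_j a_j\,j(j-1)\cdots(j-i+1)$, and therefore
$$(x-1)^k\mid P\iff\sum_j a_jQ(j)=0\ \text{ for all polynomials $Q$ with }\deg Q<k. \tag{3.1}$$

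**Lemma 3.1.** *We have $\kappa_p(n,L)=\mu_q(n,L)$.*

The next two lemmas give the lower bounds.

**Lemma 3.2.** *For every integer $r$ with $1\le r\le n$,*
$$\mu_q(n,L)^2>\frac n{2r}\big(1-Lr^{-1/q}\big).$$

**Lemma 3.3.** *If $s$ is an integer with $1\le s\le n$ and $3^s-1\le1/L$, then $\kappa_p(n,L)\ge\frac12\sqrt{ns}$.*

The last two lemmas give the upper bounds.

**Lemma 3.4.** *For integers $1\le k\le N$ there is a polynomial $F$ of degree at most $2k-2$, nonnegative on $\mathbb R$, such that*
$$F(0)=1\qquad\text{and}\qquad\sum_{j=1}^NF(j)\le\frac1{2^{k^2/N}-1}.$$

**Lemma 3.5.** *If $q<\infty$, then $\mu_q(n,L)\le\sqrt{12\,n\log(1+L^{-q})}$.*

## 4. Proofs of the Lemmas

*Proof of Lemma 3.1.* Let $m=\mu_q(n,L)$, and let $Q$ of degree $m$ satisfy (1.2). For any $P$ as in (1.1), Hölder's inequality gives
$$\Big|\sum_{j=1}^na_jQ(j)\Big|\le\|a\|_p\|Q\|_q<|a_0Q(0)|.$$
Thus $\sum_{j=0}^na_jQ(j)\ne0$, and $\kappa_p(n,L)\le m$ by (3.1).

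Conversely, $|Q(0)|\le\|Q\|_q/L$ whenever $\deg Q<m$. As $Q$ ranges over these polynomials, the map $(Q(1),\dots,Q(n))\mapsto-Q(0)$ is therefore a well-defined linear functional of norm at most $1/L$ on a subspace of $\ell_q^n$. By the Hahn–Banach theorem there are $a_1,\dots,a_n$ with $\|a\|_p\le1/L$ and
$$Q(0)+\sum_{j=1}^na_jQ(j)=0\qquad(\deg Q<m).$$
The polynomial $1+\sum_{j=1}^na_jx^j$ satisfies (1.1), and $(x-1)^m$ divides it by (3.1). ∎

*Proof of Lemma 3.2.* Let $Q$ of degree $m=\mu_q(n,L)$ satisfy (1.2). Scale it so that $\max_{[0,n]}|Q|=1$, attained at $y\in[0,n]$. Then $\|Q\|_q<L$. At least $r$ of the points $1,\dots,n$ lie within distance $r$ of $y$, and one of these, say $j$, must satisfy $|Q(j)|<Lr^{-1/q}$. By Markov's inequality,
$$1-Lr^{-1/q}<|Q(y)-Q(j)|\le\frac{2m^2}{n}\,r.\qquad∎$$

*Proof of Lemma 3.3.* Put $N=\lfloor n/s\rfloor\ge1$ and $k=\kappa_1(N,1/2)=\mu_\infty(N,1/2)$. Lemma 3.2 with $r=1$ gives $4k^2>N$, so $4k^2\ge N+1>n/s$.

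By the definition of $k$, there is a polynomial $P$ of degree at most $N$, divisible by $(x-1)^k$, with $P(0)=1$, whose coefficients have absolute sum at most $3$. Then $P^s$ has degree at most $n$ and constant term $1$. Its other coefficients have $\ell_1$ norm, and hence $\ell_p$ norm, at most $3^s-1\le1/L$. Therefore $\kappa_p(n,L)\ge sk\ge\frac12\sqrt{ns}$. ∎

*Proof of Lemma 3.4.* We find a multiple of $(1-x)^k$ whose coefficients $a_1,\dots,a_N$ are the values of a polynomial $Q$ of degree less than $k$. Criterion (3.1) then evaluates $\sum Q(j)^2$.

Let
$$W(x)=\prod_{i=1}^{k-1}\Big(1+\frac xi\Big)\prod_{i=N-k+1}^{N}\Big(1-\frac xi\Big).$$
Then $W(0)=1$ and $W(-k)=(-1)^{k-1}R$, where
$$R=\prod_{i=N-k+1}^N\Big(1+\frac ki\Big)\ge\Big(1+\frac kN\Big)^k\ge2^{k^2/N},$$
because $1+t\ge2^t$ on $[0,1]$. Define $Q$ and $a_0,\dots,a_N$ by
$$Q(x)=\sum_{i=0}^k(-1)^i\binom kiW(x-i),\qquad\sum_{j=0}^Na_jx^j=(1-x)^k\sum_{l=0}^{N-k}W(l)x^l.$$
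The real polynomial $Q$ is the $k$th difference of a polynomial of degree $2k-1$, so it has degree $k-1$.

For $0\le j\le N$, the coefficient $a_j$ is the sum defining $Q(j)$, restricted to the terms with $0\le j-i\le N-k$. Since $W$ vanishes at $-1,\dots,-(k-1)$ and at $N-k+1,\dots,N$, the only nonzero term omitted is the one with $j=0$ and $i=k$. Hence
$$a_0=1,\qquad Q(0)=a_0+(-1)^kW(-k)=1-R,\qquad a_j=Q(j)\quad(1\le j\le N).$$
Now (3.1) gives
$$0=\sum_{j=0}^Na_jQ(j)=1-R+\sum_{j=1}^NQ(j)^2.$$
Thus $F=Q^2/(R-1)^2$ satisfies $F(0)=1$ and $\sum_{j=1}^NF(j)=1/(R-1)$. ∎

*Proof of Lemma 3.5.* Put $k=\big\lfloor\sqrt{2n\log_2(1+L^{-q})}\big\rfloor+1$. Since $8/\log2<12$, it suffices to prove $\mu_q(n,L)\le2k-2$. As $\mu_q(n,L)\le n$, we may assume $k\le n$.

Take $F$ from Lemma 3.4 with $N=2n$. Since $2^{k^2/(2n)}-1>L^{-q}$, we have $\sum_{j=0}^{2n}F(j)<1+L^q$. We move the largest of these values to the origin. Let $y$ maximize $F$ on $\{0,1,\dots,2n\}$, so that $F(y)\ge1$, and set
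$$G(x)=F(y\pm x)/F(y),$$
with the plus sign if $y\le n$ and the minus sign otherwise. Then $G(0)=1$ and $0\le G(j)\le1$ for $j=0,\dots,n$. Therefore
$$1+\|G\|_q^q=\sum_{j=0}^nG(j)^q\le\sum_{j=0}^nG(j)\le\sum_{j=0}^{2n}F(j)<1+L^q.$$
So $G$ satisfies (1.2), and its degree is at most $2k-2$. ∎

## 5. Proofs of the Theorems

All the equalities $\kappa_p=\mu_q$ are given by Lemma 3.1.

*Proof of Theorem 2.1.* First let $L>1/2$. The upper bounds in (2.1) follow from Lemma 3.5, the inequality $\log(1+t)\le t$, and $q\ge1$.

For the lower bound put $r=\lceil(2L)^q\rceil$. Then $Lr^{-1/q}\le1/2$ and $4r\le8(2L)^q\le(16L)^q$. If $r\le n$, Lemma 3.2 gives
$$\mu_q(n,L)^2>\frac n{4r}\ge n(16L)^{-q}.$$
If $r>n$, the left side of (2.1) is negative.

Now let $L\le1/2$ and put $\lambda=\log(1/L)$. The following argument holds for every $q\in[1,\infty]$. Since $\|Q\|_q\le\|Q\|_1$ and $1+1/L\le L^{-2}$, Lemma 3.5 gives
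$$\mu_q(n,L)\le\mu_1(n,L)\le\sqrt{24n\lambda}.$$
Together with $\mu_q(n,L)\le n$, this proves the upper bound in (2.2).

For the lower bound, apply Lemma 3.3 with $s=\min\{\lfloor\log_3(1+1/L)\rfloor,n\}\ge1$. We have $\lfloor t\rfloor\ge t/2$ for $t\ge1$, and $2\log3<9/4$, so $s\ge\min\{4\lambda/9,n\}$. Hence
$$\kappa_p(n,L)\ge\tfrac12\sqrt{ns}\ge\tfrac13\min\{\sqrt{n\lambda},n\}.\qquad∎$$

*Proof of Theorem 2.2.* The case $L\le1/2$ was just proved. If $L>1$, then $Q\equiv1$ satisfies (1.2).

Let $1/2<L\le1$. The lower bound in (2.3) is Lemma 3.2 with $r=1$. For the upper bound put $m=\lfloor\sqrt{n(1-L)}\rfloor+1$ and
$$Q(x)=T_m\big(1+2(1-x)/n\big),$$
where $T_m(\cos\theta)=\cos m\theta$ is the Chebyshev polynomial. Then $\|Q\|_\infty\le1$. Since $T_m$ is convex on $[1,\infty)$, with $T_m(1)=1$ and $T_m'(1)=m^2$, we have
$$Q(0)\ge1+\frac{2m^2}n>1+2(1-L)\ge\frac1L.$$
Thus $Q$ satisfies (1.2), and $\mu_\infty(n,L)\le m$. ∎
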